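\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assu}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\pp}{\mathbf P}
\newcommand{\FF}{\mathbf F}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A connected component of the moduli of surfaces of general type over $\Z[1/2]$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $S$ be a minimal surface of general type with $K_S^2\ge6$ and bicanonical map of degree at least $4$, over an algebraically closed field of any characteristic $p$. We prove that if $p_g(S)=0$ then $p\ne2$ and $S$ is a Burniat surface with $K_S^2=6$. Over $\C$ this is due to Mendes Lopes and Pardini. For $p\neq2$ we classify these surfaces with no assumption on $p_g$, and we show that Burniat surfaces form a smooth connected component of the moduli stack over $\Z[1/2]$. For $p=2$ we construct specializations of Burniat surfaces which show that the assumption on $p_g$ is necessary.
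\end{abstract}

\section{Introduction}

Let $S$ be a minimal surface of general type and let $\phi$ be its bicanonical map. Over $\C$, Mendes Lopes and Pardini proved that if $p_g(S)=0$, $K_S^2=6$ and $\deg\phi=4$ then $S$ is a Burniat surface, and that these surfaces form a connected component of the moduli space \cite{MP1}. They also showed that degree $4$ is impossible for $p_g(S)=0$ and $K_S^2\ge7$ \cite{MP2}. Zhang \cite{Zh} and Shin \cite{Sh} obtained similar characterizations for $K_S^2=5$ and $4$, when $\phi$ is a morphism with smooth image. Bauer and Catanese \cite{BC} characterized the Burniat surfaces with $K_S^2=6$ by their homotopy type. For results on $\deg\phi$ when $p_g(S)>0$, see \cite{X2}, \cite{CM} and \cite{Bo}.

All these papers concern complex surfaces. The proof in \cite{MP1} depends on Reider's theorem, on Miyaoka's inequality and on inequalities for fibred surfaces, which cannot be taken for granted in positive characteristic (see \cite{Ek} and \cite{SB} for pluricanonical systems in that setting). Here we use a different method, and settle the question over every algebraically closed field $k$.

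Denote by $p\ge0$ the characteristic of $k$. We do not assume that $\phi$ is a morphism, or that it is separable, and we set $\deg\phi=\infty$ if its image is a curve.

\begin{thm}\label{A}
Let $S$ be a minimal surface of general type over $k$ with $p_g(S)=0$, $K_S^2\ge6$ and $\deg\phi\ge4$. Then $p\ne2$, $K_S^2=6$ and $S$ is a Burniat surface.
\end{thm}

If $p\ne2$, the hypothesis on $p_g$ can be removed.

\begin{thm}\label{B}
Let $p\ne2$ and let $S$ be a minimal surface of general type over $k$ with $K_S^2\ge6$. Then $\deg\phi\ge4$ if and only if $S$ is one of the following:
\begin{itemize}
\item[i)] a Burniat surface with $K_S^2=6$;
\item[ii)] a product of two curves of genus $2$;
\item[iii)] a quotient $(\tilde B\times F)/\Z_2$, where $\Z_2$ acts freely on the genus $3$ curve $\tilde B$, and by the hyperelliptic involution on the genus $2$ curve $F$.
\end{itemize}
In each case $\phi$ is a $\Z_2\times\Z_2$-cover of a smooth Del Pezzo surface.
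\end{thm}

In cases ii) and iii) one has $K_S^2=8$. So for $p\neq 2$ Burniat surfaces are characterized by the two conditions $K_S^2=6$ and $\deg\phi\ge4$. This has the following consequence for moduli.

\begin{thm}\label{C}
In the moduli stack of canonical models of surfaces of general type over $\Z[1/2]$, the surfaces with $K^2=6$ and $\deg\phi\ge4$ form an open and closed substack. It is smooth over $\Z[1/2]$, with geometrically irreducible fibres of dimension $4$.
\end{thm}

One might guess from Theorem \ref{A} that Burniat surfaces always degenerate at the prime $2$. This is false, and so is Theorem \ref{B} for $p=2$.

\begin{thm}\label{D}
If $p=2$, there are minimal surfaces of general type $S$ with $K_S^2=6$, $\chi(\OO_S)=1$ and $\deg\phi=4$ whose canonical models are specializations of Burniat surfaces of characteristic $0$. They have $p_g(S)\ge3$, they contain a $-2$-curve, and their bicanonical image is singular.
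\end{thm}

We do not classify the surfaces with $p=2$ and $p_g>0$.

The main idea is to attach to $\phi$ a rank $3$ bundle with trivial determinant, together with a cubic form on it. The invariants of this form are constant, and for $p\ne2$ this forces the form to be a product of three linear factors. The factors exhibit $\phi$ as a $\Z_2\times\Z_2$-cover.

Section \ref{tools} contains three lemmas that replace Reider's theorem and Xiao's results on genus $2$ pencils. Section \ref{burniat} describes the examples and proves Theorem \ref{D}. The bicanonical image is studied in Section \ref{image} and the cubic form in Section \ref{cubic}. The proofs are completed in Section \ref{main}.

\bigskip
\noindent{\bf Notations and conventions.} Throughout, $S$ is a minimal surface of general type, $X$ is its canonical model, $K=K_S$, $d=K^2$ and $\chi=\chi(\OO_S)$. One has $\chi\ge1$ in every characteristic \cite{GSZ}, and $h^0(2K)\ge d+\chi$. Linear equivalence is written $\equiv$. On a normal surface we identify Weil divisor classes with reflexive sheaves of rank $1$. A class is \emph{effective} if it has a nonzero section. A sheaf is \emph{acyclic} if all its cohomology vanishes, including $H^0$. The absolute Frobenius is denoted by $\Fr$; if $p=0$, then $\Fr^e$ is used only with $e=0$.

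\section{Fibrations of genus $2$ and base points}\label{tools}

A \emph{genus $2$ fibration} is a morphism $f:S\to\pp^1$ with $f_*\OO_S=\OO_{\pp^1}$ whose fibres $F$ satisfy $KF=2$. The general fibre is integral, but it may be singular. By parity there are no multiple fibres. Hence all fibres are $1$-connected, $h^0(\OO_F)=1$, and $H^1(F,mK)=0$ for $m\ge2$.

We set $V_m=f_*\OO_S(mK)$. These bundles have rank $2,3,5$ for $m=1,2,3$. Their use follows the complex theory of \cite{X1} and \cite{CP}.

\begin{lem}\label{odd}
Let $p\ne2$, and let $f$ be a genus $2$ fibration with hyperelliptic involution $\sigma$. Then there is $W\in|3K-(d+1-\chi)F|$ whose horizontal part is reduced and pointwise fixed by $\sigma$.
\end{lem}
\begin{proof}
The generic fibre is a regular double cover of a line. The involution acts as $-1$ on $V_1$ and on $R^1f_*\OO_S$, and trivially on $V_2$. The invariant part $V_3^+$ of $V_3$ has rank $1$, and on the generic fibre it cuts out the reduced ramification divisor. So it suffices to show that $\deg V_3^+=d+1-\chi$.

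Let $\lambda(m)$ be the difference between the Euler characteristics of the invariant and anti-invariant parts of $H^*(mK)$. Suppose that $\sigma$ has $\nu$ isolated fixed points and fixed curve $R$. The Lefschetz formula \cite{Do} gives
\[4\lambda(m)=\nu+(-1)^m(2m-1)KR.\]
Hence $\lambda(3)=2\lambda(0)-\lambda(2)=2(2-\chi)-(d+\chi)$. Since $\chi(3K)=3d+\chi$, we get $\chi(V_3^+)=d+2-\chi$.
\end{proof}

\begin{lem}\label{even}
In any characteristic, if $p_g(S)=0$ and $d\ge6$ then $S$ has no genus $2$ fibration.
\end{lem}
\begin{proof}
Suppose that $f$ is one. We have $\chi=1$ and $h^1(\OO_S)=0$, so $b_2(S)=10-d\le4$. If $\nu_P$ is the number of components of the fibre over $P$, it follows that
\begin{equation}\label{picard}
\textstyle\sum_P(\nu_P-1)\le2.
\end{equation}
From $h^0(V_1)=\chi(V_1)=0$ we get $V_1=\OO(-1)^2$. Also $\deg V_2=d-2$, so $V_2/S^2V_1$ has length $d+4$.

Contract the vertical $-2$-curves to obtain a surface $\bar S$, and let $\bar F$ be a fibre of $\bar S$. A proper subcurve $B$ of $\bar F$ has $KB=1$. It has the same arithmetic genus as a suitable vertical divisor of $S$ lying over it \cite[Appendix to \S4]{CFHR}, so $p_a(B)\le1$. By \cite[Theorem 1.1]{CFHR}, a line bundle on a curve is free if it has degree $\ge2p_a(B)$ on every subcurve $B$, and very ample if it has degree $\ge2p_a(B)+1$ on every subcurve. Thus on $\bar F$ the bundle $2K$ is free and $3K$ is very ample.

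Let $u_0,u_1$ be a basis of $H^0(K+F)$, and let $J\subset\bar S$ be their scheme of common zeros. Apply the base point free pencil trick to a free pencil in $|2K_{\bar F}|$. Since $H^0(\bar F,-K)=0$, the multiples of $u_0,u_1$ span at least $4$ dimensions in the $5$-dimensional space $H^0(\bar F,3K)$. So $J\cap\bar F$ is empty or a single reduced point $x$. It is empty if $\nu_P=1$, because the canonical system of an integral Gorenstein curve of genus $2$ is free.

Therefore $J$ is finite, and its part over $P$ is ${\rm Spec}\,k[t]/(t^{\tau_P})$, where $t$ is a parameter at $P$. Moreover $\sum\tau_P=(K+F)^2=d+4$. Comparing lengths, the surjection $V_2/S^2V_1\to f_*\OO_J(2K)$ is an isomorphism. So near $x$ there is a relation
\[Q(u_0,u_1)=t^{\tau_P}y,\]
where $y$ is a unit and $Q$ is a quadratic form over $\OO_{\pp^1,P}$. The functions $t,u_0,u_1$ generate the maximal ideal of $x$, and $J$ has length $\tau_P$ at $x$. Hence this relation is a local equation of $\bar S$.

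If $\tau_P\ge2$, then $x$ is a rational double point. Blowing it up gives an equation of the same form with exponent $\tau_P-2$. Thus $\nu_P-1\ge\max(1,\lfloor\tau_P/2\rfloor)\ge\tau_P/3$ whenever $\tau_P>0$. By (\ref{picard}) we get $d+4\le6$, a contradiction.
\end{proof}

The next lemma is an instance of the standard method of producing sections with the trace of Frobenius (cf.\ \cite{MS}).

\begin{lem}\label{trace}
Let $p>0$, let $F\subset S$ be an integral curve, and assume that $D=K-F$ satisfies $DF=2$. Suppose that for some $q=p^e$ there is an effective divisor $T$, not containing $F$, with $TF<q$ and $H^1(K+qD-T)=0$. Then no smooth point $x$ of $F$ is a base point of $|2K|$.
\end{lem}
\begin{proof}
Let $j\le q-1$ be the multiplicity of $T|_F$ at $x$. Since $(qD-T)F>q$, we have $H^1(\omega_F(qD-T-qx))=0$. So $\omega_F(qD-T)$ has a section vanishing at $x$ to order exactly $q-1-j$. By hypothesis it lifts to $H^0(K+F+qD-T)$.

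Multiplying by the equation of $T+(q-1)F$ gives a section of $K+qK$. Take coordinates $v,z$ at $x$ with $F=\{v=0\}$. In this section the coefficient of $(vz)^{q-1}dv\wedge dz$ is nonzero. Hence its image under the trace $H^0(\Fr^e_*\omega_S\otimes K)\to H^0(2K)$ does not vanish at $x$.
\end{proof}

We shall check the hypothesis by means of the following fact:
\begin{equation}\label{van}
H^1(K+jP+A)=0\ \text{ for $P$ semiample and big, $A$ nef, and $j\gg0$.}
\end{equation}
Indeed, the higher direct images under the birational contraction defined by $P$ vanish in all characteristics \cite[Theorem 10.4]{Ko}, and Serre vanishing applies on the target.

\section{The Burniat construction}\label{burniat}

Assume first that $p\ne2$. Let $\Sigma$ be a smooth Del Pezzo surface and put $H=-K_\Sigma$. Take non-effective classes $C_1,C_2,C_3$ with sum zero. Suppose that $D_i=\{\delta_i=0\}\in|H-2C_i|$ are smooth divisors whose sum $D$ has normal crossings, and set $L_i=H+C_i$. The equations
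\begin{equation}\label{bidouble}
z_i^2=\delta_j\delta_k,\qquad z_iz_j=\delta_kz_k\qquad(\{i,j,k\}=\{1,2,3\})
\end{equation}
define a smooth $\Z_2\times\Z_2$-cover $\pi:S\to\Sigma$ with $\pi_*\OO_S=\OO_\Sigma\oplus\bigoplus L_i^{-1}$ and $2K\equiv\pi^*H$ \cite{Pa}. If the classes $-C_i$ are not effective, then $H^0(2K)=\pi^*H^0(H)$ and $\pi$ is the bicanonical map. The construction works equally well when some of the $C_i$ are effective, and in all cases $p_g(S)=\sum h^0(C_i)$.

Let $\Sigma$ be the blow-up of $\pp^2$ at three non-collinear points. Let $l$ be the class of a line and let $e_i$ be the exceptional curves. Put $f_i=l-e_i$ and $e_i'=l-e_{i+1}-e_{i+2}$, with indices modulo $3$. A \emph{Burniat surface} (with $K^2=6$) is the cover given by
\[C_i=e_{i+1}-e_i,\qquad D_i=e_i+e_i'+m_i+m_i',\qquad m_i,m_i'\in|f_{i+1}|.\]

Next let $\Sigma=\pp^1\times\pp^1$, with rulings $f,f'$. Take $D_3\equiv6f'$, and $(D_1,D_2)\equiv(0,6f)$ or $(2f,4f)$. These covers are exactly the surfaces ii) and iii) of Theorem \ref{B}. In all three examples no $-C_i$ is effective, so $\deg\phi=4$.

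The Burniat data $(\delta_i)$ are parametrized by an open subset $\mathcal B$ of an affine space over $\Z[1/2]$.

\begin{prop}\label{KS}
For a Burniat surface with $p\ne2$ one has $h^0(T_S)=0$ and $h^1(T_S)=4$, and the Kodaira--Spencer map of the family over $\mathcal B$ is surjective.
\end{prop}
\begin{proof}
This is the computation of Fantechi and Pardini in \cite[\S3]{MP1}, which needs only $p\ne2$. We recall it. The sheaf $\pi_*T_S$ is the sum of $T_\Sigma(-\log D)$ and of the sheaves $G_i=T_\Sigma(-\log D_i)\otimes L_i^{-1}$.

The Euler sequence gives $h^0(G_i)=0$, and Riemann--Roch gives $\chi(G_i)=2$. By duality, $h^2(G_i)\le h^0(\Omega^1_\Sigma(\log D_i)(e_{i+1}))$. Contracting $e_i$ and $e'_i$ bounds this number by $h^0(\pp^1\times\pp^1,\OO(0,1)\oplus\OO(0,-1))=2$. So $h^1(G_i)=0$.

Since $H^1(T_\Sigma)=0$, the group $H^1(T_S)$ is the cokernel of the injection $k^2=H^0(T_\Sigma)\to\bigoplus H^0(\OO_{D_i}(D_i))=k^6$. The tangent space of $\mathcal B$ maps onto the latter space.
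\end{proof}

For $p=2$ we use an integral form of Inoue's description \cite{In} of Burniat surfaces.

\begin{proof}[Proof of Theorem \ref{D}]
Let $R$ be the ring of Witt vectors of $k$. Choose $a_i,\alpha_i\in R$, for $i=1,2,3$, such that the $\alpha_i$ and $a_1+a_2+a_3$ are units. Put $w_i=u_i^2+u_i$. The equation
\[(w_i+a_i)(v_i^2+v_i)=\alpha_i\]
defines a smooth genus $1$ curve $E_i\subset\pp^1\times\pp^1$ over $R$. It has the involutions $s:u_i\mapsto-1-u_i$, $\iota:v_i\mapsto-1-v_i$ and $t=s\iota$. Modulo $2$, the involution $t$ has no fixed points, and the double cover $u_i:E_i\to E_i/\iota=\pp^1$ is ramified exactly where $w_i=a_i$.

Let $\hat X\subset E_1\times E_2\times E_3$ be the divisor of zeros of
\[h=\tfrac12\Bigl(\prod(1+2u_i)-1\Bigr)=\sum u_i+2\sum_{i<j}u_iu_j+4u_1u_2u_3.\]
It is ample and flat over $R$, and its fibres have $K^2=48$ and $\chi=8$.

Consider the special fibre. If all the $u_i$ are finite at a point, then $\sum w_i=0\neq\sum a_i$. So some $u_i$ is \'etale there, and the point is smooth. Otherwise at least two of the $u_i$ are infinite. Put $u_i'=1/u_i$, which is a local coordinate on $E_i$ at $u_i=\infty$. Up to renumbering, the local equation is
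\[u_1'+u_2'+u_1'u_2'u_3=0\qquad\text{or}\qquad u_1'u_2'+u_2'u_3'+u_3'u_1'=0.\]
So the only singularities are $8$ nodes over $(\infty,\infty,\infty)$.

The group $G\cong\Z_2^3$ generated by $(s,t,1)$, $(1,s,t)$ and $(t,1,s)$ fixes $h$. Every nontrivial element has a component $t$, except $(\iota,\iota,\iota)$, whose fixed points do not lie on the special fibre of $\hat X$. So $G$ acts freely on $\hat X$. The quotient is a flat family of canonical models with $K^2=6$ and $\chi=1$, and its special fibre $X$ has one node.

On both fibres of $\hat X$ we have $H^0(-K)=H^1(-K)=0$, by the vanishing theorem on abelian varieties. By Hochschild--Serre the same holds on the quotients, which therefore have $h^0(2K)=7$. Let $\omega$ be the residue of ${\rm vol}/h$, where ${\rm vol}$ generates the $3$-forms. The products of $\omega^2$ with the squarefree monomials in the $w_i$ are $G$-invariant and have no common zero. They define a finite map onto the sextic surface
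\[\Bigl\{\sum w_i+4\sum_{i<j}w_iw_j+16w_1w_2w_3=0\Bigr\}\subset(\pp^1)^3\subset\pp^7,\]
which spans a $\pp^6$. On both fibres this is the bicanonical map, and it has degree $24/6=4$.

The geometric generic fibre is therefore a Burniat surface, by Theorem \ref{B}, whose proof does not use this example. Modulo $2$ the sextic has a node at $(\infty,\infty,\infty)$. Finally, $X$ has a connected \'etale $\Z_2^3$-cover, so $p_g=h^1(\OO_X)\ge3$ by Artin--Schreier theory.
\end{proof}

\section{The bicanonical image}\label{image}

In this section and the next we work under the following hypothesis.

\begin{assu}\label{hyp}
One has $d\ge6$ and $\deg\phi\ge4$. If $p=2$, then also $p_g(S)=0$. We denote by $\Sigma\subset\pp^N$ the image of $\phi$, so that $N\ge d+\chi-1$.
\end{assu}

\begin{prop}\label{dp}
One has $N=d$, $\chi=1$ and $H^1(2K)=0$. The surface $\Sigma$ is an anticanonically embedded Del Pezzo surface of degree $d$ with at most rational double points, and $\phi$ induces a finite morphism $X\to\Sigma$ of degree $4$.
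\end{prop}
\begin{proof}
By parity and the index theorem, a curve $F$ with $F^2\ge0$ has $KF\ge2$. Moreover $F^2=0$ if $KF=2$, and $F^2=1$ if $KF=3$.

\medskip\noindent{\em Case A: $\Sigma$ is a curve.} The moving part of $|2K|$ is numerically $bF$, where $F$ is integral and $b\ge N\ge d$. From $bKF\le2d$ we get $KF=2$, $b=N=d$ and $\chi=1$. Since $b=N$, the pencil is rational, so it is a genus $2$ fibration. By Lemma \ref{even}, $p\ne2$.

The fixed part $Z$ has $KZ=0$ and $FZ=4$, so it contains a horizontal $-2$-curve $\theta$. The divisor of Lemma \ref{odd} satisfies $W\theta=-dF\theta\le-6$. This is impossible, since $\theta$ has multiplicity at most $1$ in $W$.

\medskip So $\Sigma$ is a surface, of degree $n\ge N-1\ge d+\chi-2$. From $n\deg\phi\le4d$ we obtain $\deg\phi=4$, $d-1\le n\le d$ and $\chi\le2$.

\medskip\noindent{\em Case B: $n=N-1$.} As $n\ge5$, the surface $\Sigma$ is a rational normal scroll of type $(a,b)$, with $0\le a\le b$, $a+b=n$ and $b\ge3$. Let $S'\to S$ be a sequence of blow-ups such that $\phi$ lifts to a morphism $\psi:S'\to\FF_{b-a}$. We use the same letter for a divisor on $S$ and for its pull-back to $S'$.

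Let $M$ and $F'$ be the pull-backs of a hyperplane section and of a ruling, and let $F$ be the image in $S$ of a general $F'$. Then $M-aF'$ is free, and $M-bF'\equiv\psi^*\Delta$, where $\Delta$ is a section with $\Delta^2=a-b$. Write $2K\equiv M+Z$ with $Z$ effective, so that $KM\le2d$.

Put $\kappa=KF$. The class $\kappa M-4K$ is orthogonal to $F'$, and $F'^2=0$. By the index theorem,
\begin{equation}\label{hodge}
n\kappa^2+4d\le2\kappa KM\le4d\kappa.
\end{equation}
Hence $\kappa$ is $2$ or $3$. In particular the pencil of the curves $F$ is not composed with another one, and $F$ is integral.

\medskip\noindent{\em Case B1: $\kappa=2$.} We have a genus $2$ fibration, so $p\ne2$, and $\psi$ factors rationally through $S/\sigma$. Let $W$ be as in Lemma \ref{odd}. The horizontal components of $W$ map birationally to their images in $S/\sigma$, and $S/\sigma$ has degree $2$ over $\Sigma$. So $\Delta$ has multiplicity at most $2$ in $\psi_*W$. This gives
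\[2(a-b)\le W(M-bF')\le6d-6b-4(d+1-\chi),\]
that is, $b\le d-n+2\chi-2\le\chi\le2$. This contradicts $b\ge3$.

\medskip\noindent{\em Case B2: $\kappa=3$.} Now (\ref{hodge}) forces $n=d-1$ and $KM=2d$. Thus $KZ=0$ and $Z^2=-4$. From $3b\le KM$ we get $a\ge d/3-1\ge1$.

Since $F^2=1$, the pencil has a single simple base point $x$. Let $E\subset S'$ be the total transform of the exceptional curve over $x$, so that $F'\equiv F-E$. Then $m:=ME\ge aF'E=a\ge1$, and so $x$ is a base point of $|2K|$. If $p=0$ this contradicts Reider's theorem that $|2K|$ is free for $d\ge5$ \cite{Re}. If $p>0$ we apply Lemma \ref{trace} with $q\gg0$, noting that $D=K-F$ has $DF=2$.

Suppose that $a\ge2$. The class $Z-mE$ is orthogonal to $K$ and has square $m^2-4\ge0$. So $m=2$ and $Z=2E$. Then $2D\equiv M-2F'$ is free and $D^2=d-5>0$. By (\ref{van}) the lemma applies with $T=0$.

Suppose that $a=1$. Then $b\ge4$, and we can fix $\Theta\in|2K-4F|$. Take $T=r\Theta$ with $r=\lceil q/4\rceil$. Then $TF=2r<q$ and $qD-T\equiv(q-2r)K+(4r-q)F$, with $0\le4r-q\le3$. By (\ref{van}) the lemma applies again.

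In both cases $x$ is not a base point, a contradiction.

\medskip We are left with $n=N=d$. Then $\chi=1$ and $H^1(2K)=0$. Since $n\deg\phi=(2K)^2$, the system $|2K|$ is free, and it defines a finite map $X\to\Sigma$.

By \cite[Theorem 8]{Na}, a nondegenerate surface of degree $d$ in $\pp^d$ is a Del Pezzo surface as in the statement, or a projection from an outside point of a surface of degree $d$ in $\pp^{d+1}$, or a cone over a smooth elliptic curve. In the second case $\phi$ would lift to the normalization, giving $h^0(2K)\ge d+2$. In the third case we would get a morphism from $X$ onto the elliptic curve, all of whose fibres meet the finite preimage of the vertex. Both are impossible.
\end{proof}

Let $Y\to\Sigma$ be the minimal resolution, let $U$ be the smooth locus of $\Sigma$, and put $H=-K_\Sigma$. A \emph{root} is a class $\alpha\in{\rm Pic}\,Y$ with $\alpha^2=-2$ and $H\alpha=0$. If $d=6$, then $Y$ is the blow-up of $\pp^2$ at three possibly infinitely near points. The roots are then the $e_i-e_j$ and $\pm(l-e_1-e_2-e_3)$, and they form a system $A_2\times A_1$. If $d\ge7$, the root system is $A_1$ or empty.

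The $-2$-curves are a basis of a subsystem. So $\Sigma$ has only $A_1$ and $A_2$ points, which are quotients of smooth points by $\mu_2$ and $\mu_3$. Moreover ${\rm Cl}\,\Sigma={\rm Pic}\,U$ is torsion free.

For a Weil divisor $C$, let $\eps(C)$ be the sum of $1/2$ for each $A_1$ point and $2/3$ for each $A_2$ point at which $C$ is not Cartier. Then $\eps(C)\le7/6$, and $\eps(C)\le1/2$ if $d\ge7$.

\begin{lem}\label{sigma}
\begin{itemize}
\item[i)] $U$ is simply connected and $H^0(U,\Omega^1_U)=0$.
\item[ii)] Every Weil divisor $C$ has a lift $\tilde C\in{\rm Pic}\,Y$ with $\tilde C^2=C^2-\eps(C)$, and $\chi(C)=1+\frac12(C^2+HC-\eps(C))$.
\item[iii)] If a positive multiple of $C$ is effective, then $C$ is effective.
\item[iv)] If $|2L|$ contains a reduced curve, then $L$ is nef. If in addition $L^2>0$, then $\chi(-L)\ge0$.
\end{itemize}
\end{lem}
\begin{proof}
i) Blowing up general points, we may assume $d=6$. The singularities are toric. So along the $-2$-curves an \'etale cover of $U$ is tamely ramified, and a $1$-form on $U$ has at most logarithmic poles. The map $Y\to\pp^2$ contracts all the $-2$-curves except possibly one, which maps to a line $\ell$. Now $\pp^2$ has no nontrivial tame cover branched only on $\ell$, and $\Omega^1_{\pp^2}(\log\ell)=\OO(-1)^2$ has no sections.

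ii) Choose $\tilde C$ of degree $1$ on one $-2$-curve over each point where $C$ is not Cartier, and of degree $0$ on the other $-2$-curves. Its square is as stated. Its direct image is $\OO_\Sigma(C)$ and its higher direct images vanish, so Riemann--Roch on $Y$ gives the formula.

iii) Let $\ell\subset\Sigma$ be an irreducible curve with $\ell^2<0$. It is the image of a $-1$-curve that meets the $-2$-curves at most once in total, since otherwise $\ell^2\ge0$. Hence $\ell^2=-1/r$ with $r\le3$, and $r\ell$ is Cartier.

If $C\ell<0$, then $C\ell\le\ell^2$. So $\ell$ has coefficient at least $1$ in every effective $\Q$-divisor representing $C$, and we may replace $C$ by $C-\ell$. By induction on $HC$ we may assume that $C$ is nef. Then $h^2(C)=0$, and $\chi(C)>0$ by ii).

iv) For $\ell$ as above, $2L\ell\ge-1/r$ and $L\ell\in\frac1r\Z$. So $L$ is nef. The last assertion depends only on the lattice ${\rm Pic}\,Y$, with its canonical class and the classes of its negative curves. The same configuration of blow-ups realizes these data over $\C$. There $h^1(-L)=0$ by Kawamata--Viehweg vanishing.
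\end{proof}

\section{The cubic form of the bicanonical map}\label{cubic}

From now on $\phi$ denotes the finite map $X\to\Sigma$, and $\cA=\phi_*\OO_X$. The inclusion $\OO_\Sigma\subset\cA$ splits locally. For $p\ne2$ this follows from the trace. For $p=2$ it holds because the complete local rings of $\Sigma$ are direct summands of regular rings, and a regular ring containing a field splits off from any finite extension \cite{Ho}.

So $\cA/\OO_\Sigma$ is reflexive of rank $3$, and we define a reflexive sheaf $V$ by
\[V^\vee=(\cA/\OO_\Sigma)(H).\]
By Proposition \ref{dp}, \emph{the sheaf $V^\vee$ is acyclic}. Duality gives an exact sequence
\begin{equation}\label{tau}
0\to V\to\phi_*\omega_X\stackrel{\tau}{\to}\OO_\Sigma(-H)\to0.
\end{equation}

Over $U$ the map $\phi$ is a flat Gorenstein cover of degree $4$. Put $\cE=V(H)$. By the structure theorem of Casnati and Ekedahl \cite{CE}, the cover embeds in $\pp(\cE)$, with $\OO(1)$ restricting to $\omega_{X/U}$, and every fibre is a complete intersection of two conics. Moreover the kernel of the surjection $S^2\cE\to\phi_*\omega_{X/U}^2=\cA(3H)$ has determinant $\det\cE$. Taking determinants gives $4\det\cE\equiv12H$. Since ${\rm Pic}\,U$ is torsion free, $\det V$ is trivial, and we fix a trivialization.

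As $\phi_*\omega_X^3=\phi_*\omega_X(H)$, the formula
\[c(u,v,w)=\tau(uvw)\]
defines a symmetric trilinear form on $V|_U$ with values in $\OO_U$. The linear form $c(u,v,\cdot)$ is the class of $uv\in\cA(H)$ in $V^\vee$.

For a symmetric trilinear form $c'$ on a vector space, the \emph{radical} is the set of $v$ with $c'(v,\cdot,\cdot)=0$. A vector $v\ne0$ is \emph{singular} if $c'(v,v,\cdot)=0$, and its \emph{rank} is the rank of the bilinear form $c'(v,\cdot,\cdot)$. Since $S^2V\to V^\vee$ is onto, \emph{the radical of $c$ is zero at every point of $U$}.

Below, ``generically'' refers to the geometric generic point of $U$. A saturated filtration is regarded as a filtration by subbundles outside a finite set.

\begin{lem}\label{flag}
For no $e\ge0$ does $\Fr^{e*}V$ have a saturated filtration with successive rank $1$ quotients $N_0,N_1,N_2$, starting from the subsheaf $N_0$, such that $N_0-N_1$ and $N_1-N_2$ are effective.
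\end{lem}
\begin{proof}
Suppose first that $e=0$. Then $-3N_2\equiv(N_0-N_2)+(N_1-N_2)$ is effective. By Lemma \ref{sigma} iii), so is $-N_2$. But $\OO(-N_2)\subset V^\vee$, which has no sections.

Suppose that $e>0$. By Lemma \ref{sigma} i), there is no nonzero map $N_i\to N_j\otimes\Omega^1_U$ for $i<j$. So the filtration is stable under the canonical connection, and by Cartier descent it comes from a filtration of $\Fr^{(e-1)*}V$. By Lemma \ref{sigma} iii) the new filtration satisfies the same hypothesis. We conclude by induction.
\end{proof}

\begin{lem}\label{sing}
Generically, $c$ has a singular vector.
\end{lem}
\begin{proof}
Suppose not. The resultant of the three conics $c(v,v,\cdot)=0$ is an $SL_3$-invariant of $c$. It is a regular function on $U$, hence a nonzero constant. So there are no singular vectors at any point of $U$.

A form without singular vectors is stable for $SL_3$. Indeed, otherwise the Hilbert--Mumford criterion gives a basis $v_i$ and weights $w_0\ge w_1\ge w_2$, not all zero and with sum zero, such that $c(v_i,v_j,v_k)=0$ whenever $w_i+w_j+w_k>0$. If $w_0>w_1$, then $v_0$ is singular. If $w_0=w_1$, then any nonzero $v\in\langle v_0,v_1\rangle$ with $c(v,v,v_2)=0$ is singular.

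All the invariants of $c$ are constant on $U$, and invariants separate stable orbits. So all the values of $c$ lie in one orbit $SL_3/G$, where $G$ is a finite group scheme. Thus the structure group of $V$ reduces to $G$. For some $e$, that of $\Fr^{e*}V$ reduces to a finite \'etale group. As $U$ is simply connected, $\Fr^{e*}V$ is trivial. This contradicts Lemma \ref{flag}.
\end{proof}

\begin{lem}\label{cusp}
No symmetric trilinear form $c'$ on $V|_U$ has, generically, both zero radical and a singular vector of rank $1$.
\end{lem}
\begin{proof}
Let $v_0$ be such a vector. Complete it to a basis such that $\langle v_0,v_1\rangle$ is the kernel of $c'(v_0,\cdot,\cdot)$, and put $c_{ijk}=c'(v_i,v_j,v_k)$. The only nonzero coefficient involving the index $0$ is $c_{022}$. The coefficients $c_{111}$ and $c_{112}$ are not both zero, since otherwise $c_{022}v_1-c_{122}v_0$ would lie in the radical.

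It follows that $\langle v_0\rangle$ is the only singular direction. So the flag $\langle v_0\rangle\subset\langle v_0,v_1\rangle$ is defined over a purely inseparable extension of $k(U)$. It gives a saturated filtration of some $\Fr^{e*}V$, whose quotients satisfy $N_0+N_1+N_2\equiv0$.

The coefficient $c_{022}$ is a nonzero section of $-N_0-2N_2\equiv N_1-N_2$. If $c_{111}\ne0$, then $-3N_1$ is effective, and hence so is $N_0-N_1\equiv-3N_1+(N_1-N_2)$. If $c_{111}=0$, then $c_{112}$ is a nonzero section of $-2N_1-N_2\equiv N_0-N_1$. Both cases contradict Lemma \ref{flag}.
\end{proof}

If $v$ is singular, then $c(v,\cdot,\cdot)$ is a bilinear form on $V/\langle v\rangle$. We call \emph{discriminant of $v$} its determinant in a basis $v_1,v_2$ with $\det(v,v_1,v_2)=1$. It depends only on $\langle v\rangle$.

\begin{prop}\label{galois}
If $p\ne2$, then $V=\bigoplus\OO_\Sigma(C_i)$ with $C_1+C_2+C_3\equiv0$. Over $U$ the cover $\phi$ is given by (\ref{bidouble}), for divisors $D_i\in|H-2C_i|$. Their sum is reduced, and $D_1\cap D_2\cap D_3\cap U$ is empty.
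\end{prop}
\begin{proof}
Let $Z\to U$ be the projective scheme of singular directions. Each fibre is cut out by three independent conics. If it were infinite, it would contain a line, so there would be a plane $\Pi$ with $c(\Pi,\Pi,\cdot)=0$. For $w\notin\Pi$, the kernel of $c(\cdot,w,w)$ on $\Pi$ would then lie in the radical. So $Z\to U$ is finite.

By Lemmas \ref{sing} and \ref{cusp}, there is an integral component $Z_0$ of $Z$, dominating $U$, whose generic point has rank $2$. The discriminant is a regular function on $Z_0$. It is integral over $H^0(\OO_U)=k$, hence a nonzero constant. At a point of rank $2$ the fibre of $Z$ is reduced, because $p\ne2$. So $Z_0\to U$ is unramified, hence \'etale since $U$ is normal, and hence an isomorphism.

We obtain a line subbundle $C_1\subset V$, with local generator $y_1$, such that $c(y_1,\cdot,\cdot)$ is nondegenerate on $V/C_1$. As $U$ is simply connected, the isotropic lines split $V/C_1$ as $C_2\oplus C_3$. Local generators of $C_2$ and $C_3$ have unique lifts $y_2,y_3$ with
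\[c(y_2,y_2,y_3)=c(y_2,y_3,y_3)=0.\]
Indeed, adding $\mu y_1$ to $y_2$ changes the first expression by $2\mu c(y_1,y_2,y_3)$ and leaves the second unchanged, and similarly for $y_3$. Thus $V=\bigoplus\OO(C_i)$.

The coefficient $c(y_i,y_i,y_i)$ is a section of $-3C_i$. It vanishes by Lemma \ref{sigma} iii), because $H^0(V^\vee)=0$. So $c(y_i,y_i,\cdot)=0$, which means that $y_i^2=\delta_i\in H^0(H-2C_i)$. As $c(y_1,y_2,y_3)$ is a unit, $1$ and the products $z_k=y_iy_j$ form a local basis of $\cA$. They satisfy (\ref{bidouble}).

The divisor $\sum D_i$ is reduced because $X$ is normal \cite{Pa}. The $\delta_i$ have no common zero on $U$, because $V$ generates $\omega_X$ over $U$.
\end{proof}

\section{The main results}\label{main}

\begin{proof}[Proof of Theorem \ref{B}]
The listed surfaces were treated in Section \ref{burniat}. Conversely, assume that $\deg\phi\ge4$, and take $C_i$ and $D_i$ as in Proposition \ref{galois}. Put $a_i=HC_i$ and $L_i=H+C_i$, so that $\sum a_i=0$. Each $-C_i$ is acyclic, so Lemma \ref{sigma} ii) gives
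\[C_i^2=a_i-2+\eps(C_i),\qquad\chi(-L_i)=a_i,\qquad L_i^2=d-2+3a_i+\eps(C_i).\]
The divisor $D_j+D_k\equiv2L_i$ is reduced, so Lemma \ref{sigma} iv) applies to $L_i$.

\medskip{\bf Step 1:} \emph{If some $a_i$ is nonzero, then $S$ is of type ii) or iii).}

Say $a_3<0$. Then $L_3$ is nef and $L_3^2=0$. By the bounds on $\eps$, the only solution is $d=8$, $\eps(C_3)=0$, $a_3=-2$. The quadric cone has Picard number $1$, so $\Sigma$ is $\FF_0$ or $\FF_1$. Since $HL_3=6$, we have $L_3\equiv3f$ for a ruling $f$, and $D_3\equiv3H-6f$.

On $\FF_1$ this class has degree $-3$ on the $-1$-curve, so it has no reduced member. On $\FF_0$ we get $D_3\equiv6f'$ and $D_1+D_2\equiv6f$. The divisor $D_1\equiv H-2C_1$ consists of an even number of fibres. These are the two covers of $\pp^1\times\pp^1$ in Section \ref{burniat}.

\medskip{\bf Step 2:} \emph{If all the $a_i$ vanish, then $d=6$, the three blown-up points are distinct, and $C_i=e_{i+1}-e_i$ up to renumbering.}

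The lifts $\tilde C_i$ are roots. Their images $C_i$ are nonzero, since $h^0(-C_i)=0$, and they have sum zero.

Suppose that $d\ge7$, or that some $e_i-e_j$ is effective. Then the images of the roots in ${\rm Cl}\,\Sigma$ generate a free group, and the nonzero ones are, up to sign, the elements of a basis. Three such elements cannot have sum zero. So $d=6$ and the points are distinct. The lattice $A_2$ then injects in ${\rm Cl}\,\Sigma$, and the only possible triples consist of roots of $A_2$.

\medskip{\bf Step 3:} \emph{In the situation of Step 2, $S$ is a Burniat surface.}

The divisor $D_i$ is Cartier, and its pull-back to $Y$ has class $3l+e_i-3e_{i+1}-e_{i+2}$. Suppose that the three points lie on a line, with strict transform $\theta$. Then on $Y$
\[D_ie_i=(D_i-e_i)\theta=(D_i-e_i-\theta)e_i=-1.\]
So $D_i\ge2e_i$, which is impossible. Hence $\Sigma$ is smooth.

Since $D_ie_i=D_ie_i'=-1$, we have $D_i=e_i+e_i'+m_i+m_i'$ with $m_i,m_i'\in|f_{i+1}|$. As $\sum D_i$ is reduced, these six conics are smooth and distinct. No three of them meet, because $D_1\cap D_2\cap D_3$ is empty. Thus $\sum D_i$ has normal crossings and $S=X$ is a Burniat surface.
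\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The surfaces ii) and iii) have $p_g=4$ and $p_g=2$. So by Theorem \ref{B} it remains to exclude $p=2$. Assume that $p=2$.

\medskip{\bf Step 1:} \emph{$V$ is acyclic, and $V$ and $\Fr^*V$ are semistable with respect to $H$.}

As $p_g=h^1(\OO_S)=0$, sequence (\ref{tau}) shows that $V$ is acyclic. So is $V(-H)$, being Serre dual to $V^\vee$. Hence the restriction of $V$ to a general hyperplane section is acyclic, and therefore semistable of degree $0$. This section is an elliptic curve, on which Frobenius preserves semistability.

\medskip{\bf Step 2:} \emph{There is $\lambda\in k$ such that $c'=c+\lambda\det$ has generically a nonzero radical.}

In characteristic $2$ the form $\det$ is symmetric, and $v\mapsto c(v,v,\cdot)$ defines a linear map $\beta:\Fr^*V\to V^\vee$. The map $\beta$ does not change if we add a multiple of $\det$ to $c$.

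By Lemma \ref{sing}, $\ker\beta$ contains a saturated subsheaf of rank $1$. It consists of singular vectors of $\Fr^*c$. Their discriminant is regular outside a finite set, so it is constant. Adding $\lambda\det$ to $c$ changes it by $\lambda^4$, so we can make it zero. Then $c'$ has generically a singular vector of rank at most $1$, and the claim follows from Lemma \ref{cusp}.

\medskip{\bf Step 3:} \emph{$\beta$ has rank $1$.}

The radical is defined by linear equations over $k(U)$. Choose a saturated rank $1$ subsheaf $\OO(N_0)\subset V$ in it, and put $Q=V/\OO(N_0)$. Then $\beta$ factors through a map $\Fr^*Q\to Q^\vee$, whose determinant is a section of $3N_0$. This section vanishes by Lemma \ref{sigma} iii), because $H^0(V)=0$.

If $\beta=0$, then $v^2\in\OO(H)$ for every $v\in V$. Ratios of local sections of $V$ generate $k(X)$ over $k(\Sigma)$, so $k(X)\subset k(\Sigma)^{1/2}$. Both fields have degree $4$ over $k(\Sigma)$, so they are equal and $X$ is rational. This is absurd.

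\medskip{\bf Step 4:} \emph{Conclusion.}

Let $\OO(-N_2)\subset Q^\vee$ be the saturation of the image of $\beta$. By Step 1, $HN_2=0$. We obtain a saturated filtration of $V$ with quotients $N_0,N_1,N_2$. Let $v_1,v_2$ be an adapted local basis of $Q$. By construction $c'(v,v,v_1)=0$ for all $v$.

If also $c'(v_1,v_1,v_2)=0$, then $c'(v_2,v_2,v_2)$ is a nonzero section of $-3N_2$. By Lemma \ref{sigma} iii), this contradicts $H^0(V^\vee)=0$. So $-2N_1-N_2\equiv N_0-N_1$ is effective.

On the other hand $HN_0\le0$ and $H(N_0+N_1)=0$. Therefore $HN_0=0$, $N_1\equiv N_0$ and $N_2\equiv-2N_0$. Since $h^0(N_0)=h^2(N_0)=0$, we have $\chi(N_0)\le0$. By Lemma \ref{sigma} ii) this gives $N_0^2\le-5/6$, and then $\chi(-2N_0)\le1+2N_0^2<0$.

The graded pieces of the filtration have finite colength in their reflexive hulls. Hence
\[0=\chi(V)\le2\chi(N_0)+\chi(-2N_0)<0,\]
a contradiction.
\end{proof}

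\begin{proof}[Proof of Theorem \ref{C}]
By Theorem \ref{B}, the locus in question is the image of $\mathcal B$. The scheme $\mathcal B$ is smooth over $\Z[1/2]$ with geometrically irreducible fibres. By Proposition \ref{KS}, its map to the moduli stack is surjective on relative tangent spaces, and is therefore smooth. So the image is open and smooth over $\Z[1/2]$, and its fibres are geometrically irreducible of dimension $4$.

It remains to show that the image is stable under specialization. Let $\mathcal X$ be a flat family of canonical models over a discrete valuation ring in which $2$ is invertible, and suppose that the geometric generic fibre is a Burniat surface. After a finite base change, $\Gamma=\Z_2\times\Z_2$ acts on the generic fibre.

This action extends to $\mathcal X$, because the moduli stack of canonical models is separated (by the theorem of Matsusaka and Mumford \cite{MM}, applied to a simultaneous resolution \cite{Ar}). Since $2$ is invertible, Nakayama's lemma shows that $\Gamma$ acts faithfully on the special fibre $X_0$.

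For $p\ne2$ every surface of general type has $H^1(2K)=0$ on its canonical model \cite[Theorem II.1.7]{Ek}. So all bicanonical sections of $X_0$ extend to $\mathcal X$. The group $\Gamma$ acts on them by scalars, as it does on the generic fibre. Hence the bicanonical map of $X_0$ factors through $X_0/\Gamma$ and has degree at least $4$. By Theorem \ref{B}, $X_0$ is a Burniat surface.
\end{proof}

\end{document}
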